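\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cE}{{\cal E}}
\newcommand{\ka}{\kappa}
\newcommand{\en}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ta}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Echoes that grow: the primordial spectrum of cyclic inflation through all of its bounces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In cyclic inflation the universe grows by a factor $1+\ka$ in each of many short cycles. Its spectrum has been estimated by assuming that every mode freezes at its last Hubble exit, which gives an amplitude $\La/M_p^4$ with log-periodic wiggles of relative size $2\ka$. We follow linear scalar and tensor modes through every bounce and turnaround without this assumption. The period of the wiggles survives, but their size and the amplitude do not. For radiation cycles with bounce density $\rho_b\gg\La$, the logarithm of the power is raised by $\frac{3}{32}\ln^2(\rho_b/\La)/\ln(1+\ka)$ at leading order, and the logarithm of the peak-to-trough ratio is at least two thirds of this. The coefficient follows from matching upper and lower bounds, is independent of the profile of the bounce, and extends to equations of state $-1/3<w<1$. For the parameters that were fitted to WMAP, gravitational waves outweigh the background within eight cycles, whatever their quantum state.
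\end{abstract}

\maketitle

\section{Introduction}

Inflation accounts for the near scale invariance of the cosmic microwave background (CMB) by a simple rule: each mode leaves the Hubble radius once, under the same conditions as every other mode, and then stays frozen~\cite{MFB}. In a cyclic universe a mode leaves and re-enters many times, and it is not obvious what becomes of this rule.

The question is central to cyclic inflation~\cite{BM,BMS}. There a negative cosmological constant $-\La$ turns each expansion around, a bounce at density $\rho_b$ ends each contraction, and entropy production enlarges the scale factor by $1+\ka$ per cycle. Biswas, Mazumdar and Shafieloo~\cite{BMS} proposed that the amplitude of a mode is set at its last Hubble exit. Apart from a small tilt they obtained
\be
\cP\simeq\frac{\La}{3M_p^4}\left[1+2\ka\cos\left(\frac{2\pi}{\ka}\ln k+\varphi\right)\right],
\label{template}
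\ee
and fitted it to the WMAP data with $\ka=0.0455$. They stated the freezing as an assumption and left the effect of the bounces open.

Later work kept the last-exit rule and applied it to thermal fluctuations~\cite{BKM}, tested the background numerically~\cite{Duhe}, and tracked the two long-wavelength solutions through the cycles~\cite{BML}. In other cyclic models perturbations are known to change, and often to grow, from one cycle to the next~\cite{processing}. Oscillating closed universes suffer parametric resonance, although their discrete modes can be placed between the resonance bands~\cite{SHU,Bag}. That escape is not available here, because the net growth carries every mode through all the bands. Such growth is usually estimated by integrating a Floquet exponent, as in~\cite{Cai}, and there is a rigorous theory for slow perturbations of a fixed periodic potential~\cite{FK}. To our knowledge the spectrum of cyclic inflation has not been derived from its mode equation.

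In this paper we derive it, with errors that are controlled uniformly in $\ka$ and in the profile of the bounce. For radiation cycles, and for all but a small fraction of wave numbers, we find
\be
\cP=\frac{\La}{M_p^4}\exp\left[\left(\frac{3}{32}+o(1)\right)\frac{\ln^2(\rho_b/\La)}{\ln(1+\ka)}\right]
\label{headline}
\ee
as $\rho_b/\La\to\infty$. The same formula holds for gravitational waves and for adiabatic scalar modes. The wiggles are exponentially deep.

Could the unknown physics of the bounce undo this growth? In a product of many transfer matrices one has to worry about cancellations, and about the special values of $k$ at which a cycle is transparent. We avoid both problems by moving to complex $k$. There a positive quantity can only increase, and its increase can be read off from the parts of each cycle where general relativity (GR) holds. Analyticity then carries the bound back to real $k$.

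Section~\ref{sec:model} describes the cycles and states our assumptions. Section~\ref{sec:spectrum} gives the spectrum and a separate bound, valid in any quantum state, for the parameters of~\cite{BMS}. Section~\ref{sec:outlook} discusses the consequences. The proofs are in the appendix.

\section{The Model and its Fluctuations}\label{sec:model}

\subsection{The Cycles}

We consider a spatially flat universe with
\be
a(t+\tau)=q\,a(t),\qquad q=1+\ka,\qquad L=\ln q,
\ee
where $0<\ka\le1$ and $\tau\sim M_p/\sqrt\La$. Away from the bounces GR holds, with a fluid and the cosmological constant. At high density the fluid has an equation of state $-1/3<w<1$. The model of~\cite{BMS} has $w=1/3$, and that of~\cite{BM} has $w=0$.

On either side of a bounce the scale factor grows as the power $\beta=2/(1+3w)$ of conformal time. A bounce lasts a proper time of order $M_p/\sqrt{\rho_b}$, so the fraction of the conformal period that it occupies is of order
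\be
\en=(\La/\rho_b)^{(1+3w)/[6(1+w)]}.
\label{eps}
\ee
It will be convenient to write
\be
\ell=\ln\frac1\en,\qquad \nu=2\beta-1>0,\qquad I=\en^{-\nu}.
\ee
For radiation $\beta=\nu=1$, and $I$ is of the order of the ratio of the largest to the smallest scale factor in a cycle.

\subsection{Mode Equation \& Conditions on the Bounce}

We use the time variable $x=\int_t^\infty c_s\,dt/a$, which decreases to zero in the far future. Each degree of freedom $\zeta$ has the action
\be
S=\frac12\int dx\,d^3y\;Z^2\left[\zeta'^2-(\nabla\zeta)^2\right].
\label{action}
\ee
In GR, $Z=M_pa/2$ and $c_s=1$ for a graviton polarization. For the adiabatic curvature perturbation, with $c_s^2>0$, one has $Z^2=a^2(\rho+p)/(c_sH^2)$~\cite{MFB,GM}. We assume that (\ref{action}) also holds in the bounce, with $Z$ and $c_s$ left unspecified there. Dissipation and entropy perturbations are thus neglected.

We choose comoving units in which the bounces lie at $x_n=q^n/\ka$. Cycle $n$ is the interval $[x_n,x_{n+1}]$, of length $q^n$, and larger $n$ means earlier times. Put
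\be
\ta=\frac{1}{Z\sqrt{\cP_0}},\qquad \cP_0=\frac{\La}{M_p^4},
\ee
with the sign chosen to make $\ta$ smooth. Then $\ta(qx)=\pm q\,\ta(x)$. For scalars $Z$ diverges at a turnaround, so we use the standard variable $u=\zeta'/\ta$~\cite{MFB}. With $W[u,v]=uv'-u'v$ it obeys
\be
u''+(k^2-V)u=0,\quad V=\frac{\ta''}{\ta},\quad W[\ta,u]=-k^2\zeta .
\label{mode}
\ee
We denote by $G_k(x,y)$ the solution of (\ref{mode}) in $y$ that has value $0$ and slope $1$ at $y=x$. The ratio $G_0(x,y)/[\ta(x)\ta(y)]$ equals $\int_x^y\ta^{-2}$, and it defines this integral across a zero of $\ta$.

In cycle $0$ let $d$ be the distance to the nearer bounce, and let $r=\en+d$. We assume that for some constants $C_0$ and $d_0\le1/4$:
\begin{enumerate}
\item[(i)] $V$ is piecewise continuous and $|V|\le C_0r^{-2}$.
\item[(ii)] $C_0^{-1}\le d^\beta|\ta|\le C_0$ for $\en\le d\le d_0$.
\item[(iii)] $|\int_x^y\ta^{-2}|\ge C_0^{-1}$ when $x$ and $y$ lie at distances between $\en$ and $2\en$ from opposite ends of the cycle.
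\end{enumerate}
Only (i) concerns the bounce itself. It says that the bounce has no time scale much shorter than its duration. For tensors in GR it follows from $H^2,|\dot H|\lesssim\rho_b/M_p^2$. The bounce need not be symmetric, and $\ta$ may vanish inside it.

In the GR phases these conditions hold for both sectors. Condition (ii), and (i) at high density, express the power law $|Z|\sim M_pa\propto d^\beta$. For tensors, $V$ is regular at the turnaround and (iii) follows from positivity. For scalars, the equation $\rho+p=-2M_p^2\dot H$ gives
\be
\int Z^2|dx|=2M_p^2\left(\left[\frac aH\right]_{t_1}^{t_2}-\int_{t_1}^{t_2}a\,dt\right).
\ee
If $t_1$ is in the expansion and $t_2$ in the following contraction, all the terms on the right are negative, and the last one gives (iii). The formula also shows that $\ta\int\ta^{-2}$ is smooth and nonzero where $H=0$. Since it solves the same equation as $\ta$, the potential $V$ is bounded at the turnaround.

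\section{Primordial Spectrum}\label{sec:spectrum}

\subsection{Envelope and Periodic Modulations}

Because $V=O(x^{-2})$ at large $x$, equation (\ref{mode}) has a unique solution $f\sim e^{ikx}$ in the far past. The Bunch-Davies mode, which is the initial condition adopted in~\cite{BMS}, is $\zeta=\sqrt{\cP_0}\,W[\ta,f]/(ik\sqrt{2k})$. The late-time spectrum $k^3|\zeta|^2/2\pi^2$ is therefore
\be
\cP(k)=\frac{\cP_0}{4\pi^2}|F(k)|^2,\qquad F(k)=\lim_{x\to0}W[f,\ta].
\label{jost}
\ee
The description of a primordial spectrum by such a Jost function is due to~\cite{HHJ}. The late-time Newtonian potential used in~\cite{BMS} differs from $\zeta$ by a factor independent of $k$.

We can now state the result. {\it Under conditions (i)--(iii) the spectrum is continuous and positive, and $\cP(qk)=\cP(k)$. For all sufficiently small $\en$ and all $0<\ka\le1$,}
\begin{align}
\ln(\cP_{\max}/\cP_0)&=\cG+O(\ell/L),\label{max}\\
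\left\langle\ln(\cP/\cP_0)\right\rangle&=\cG+O(\ell/L),\label{mean}\\
\ln(\cP_{\max}/\cP_{\min})&\ge\nu\ell^2/L-O(\ell/L),\label{contrast}
\end{align}
{\it where $\langle\cdot\rangle$ is the average over a period of $\ln k$, and}
\be
\cG=\left(\nu+\frac{\nu^2}{2}\right)\frac{\ell^2}{L}
=\frac{(1-w)(5+3w)}{24(1+w)^2}\,\frac{\ln^2(\rho_b/\La)}{\ln(1+\ka)}.
\label{G}
\ee
{\it The threshold for $\en$ and the constants in the error terms depend only on $C_0$, $d_0$ and $\beta$.}

The coefficient in (\ref{G}) is $3/32$ for radiation and $5/24$ for dust. Since the maximum and the mean agree, Markov's inequality shows that $\ln(\cP/\cP_0)$ falls below $(1-\alpha)\cG$ only on a fraction $O(1/\alpha\ell)$ of each period. This is the meaning of (\ref{headline}).

Every period nevertheless contains a deep trough. For radiation, (\ref{contrast}) reads
\be
\frac{\cP_{\max}}{\cP_{\min}}\ge\exp\left[\left(\frac1{16}-o(1)\right)\frac{\ln^2(\rho_b/\La)}{\ln(1+\ka)}\right],
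\ee
whereas the last-exit rule gives $(1+\ka)^4$. The dependence on $\ka$ is reversed: a slower net growth keeps each mode in resonance for more cycles.

\subsection{The Gain per Cycle}

Why does the last exit fail? The following picture is only a guide to the proof. In units of the length of cycle $n$, a mode has wave number $K_n=kq^n$. Consider a graviton in the radiation model. Outside the Hubble radius its momentum $Z^2\zeta'$ is nearly conserved, and $\zeta$ changes by this momentum times $\int dx/Z^2$. The integral is dominated by the neighborhood of the bounce and is of order $I$.

A mode with $K\ll1$ acquires a momentum of order $K^2\zeta$ during one cycle, so the next bounce multiplies it by $K^2I$. It therefore keeps growing long after its wavelength exceeds the length of a cycle. A mode with $1\ll K\ll1/\en$ exits during the contraction and is multiplied by $1/(\en K)$ before it re-enters. For general $w$ the logarithm of the gain in power is
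\be
\gamma(K)=\begin{cases}\ln(K^4I^2),&I^{-1/2}\le K\le1,\\[2pt]
2\nu\ln\dfrac1{\en K},&1\le K\le1/\en,\end{cases}
\label{gamma}
\ee
and zero elsewhere. As a function of $\ln K$ this is a triangle of height $2\nu\ell$ and base $(1+\nu/2)\ell$. A mode crosses it in steps of length $L$, so
\be
\sum_n\gamma(|K_n|)=\cG+O(\ell).
\label{sum}
\ee

Up to a constant per cycle, (\ref{gamma}) is a true upper bound for every real $k$ (section~\ref{app:upper}). It is not a lower bound for every real $k$, as the troughs show. On the ray $\arg k=\pi/4$, however, we prove that the integral $N(x)$ of the squared modulus of the regular solution obeys
\be
\frac{N(x_+)}{N(x_-)}\ge1+4|k|^4\!\!\!\iint\limits_{x_-<x<y<x_+}\!\!\!|G_k(x,y)|^2\,dx\,dy
\label{gain}
\ee
on every interval $[x_-,x_+]$. The right side is positive term by term, so the interior of the bounce can simply be dropped. What remains reproduces (\ref{gamma}), as we show in section~\ref{app:lower}.

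\subsection{Confronting the WMAP Parameters}

Reference~\cite{BMS} takes $\La^{1/4}\sim10^{-3}M_p$, a Planckian bounce and $\ka=0.0455$. For $\rho_b/\La=10^{12}$ the leading term (\ref{G}) is about $1600$. This number is only indicative, since we have not evaluated the constant in the error term. One may also object that the cyclic phase need not be infinitely long, or that the state need not be the vacuum. We therefore give a second bound, with explicit constants, which meets all three objections.

Assume that gravitons obey their usual wave equation throughout. In this subsection we label bounces forward in time by $j=0,1,\dots,n$ and use conformal time $\eta$. For the cycle that follows bounce $j$ let $m_j=\int a^2d\eta$, and let $\xi\in[0,1]$ be the fraction of this integral that has elapsed. Define
\begin{align}
\Sigma_j&=m_j\int_j\xi(1-\xi)\frac{d\eta}{a^2},\nonumber\\
J_j&=\int_{j-1}\xi^2\frac{d\eta}{a^2}+\int_j(1-\xi)^2\frac{d\eta}{a^2},\nonumber\\
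g_j&=\tfrac12\left(k^2m_jJ_j-7\right).
\label{defs}
\end{align}
Let $\cE_j(k)$ be the kinetic energy density of gravitons per unit $\ln k$ at bounce $j$, where $a=a_j$. {\it If $k^2\Sigma_j\le1/2$, $m_j\le2m_{j-1}$ and $g_j\ge1$ in the cycles concerned, then in every quantum state}
\be
\sqrt{\cE_0\cE_n}\ge\frac{k^5m_0}{8\pi^2a_0^3a_n^3}\prod_{j=1}^{n-1}g_j .
\label{anystate}
\ee
This is proved in section~\ref{app:state}. It does not require the cycles to be periodic.

To evaluate it, set $\La/3M_p^2=1$ and take $a=1$ at the first turnaround. Then $a_0=1/R$ with $R=(\rho_b/\La)^{1/4}=10^3$. For pure radiation $(da/d\eta)^2=1-a^4$, and $\xi\le a^3/2$ during the expansion. Hence
\begin{align}
m_0&=2\int_0^1\frac{a^2\,da}{\sqrt{1-a^4}}=1.198,\nonumber\\
\Sigma_0&\le m_0\int_0^1\frac{(a-a^4/2)\,da}{\sqrt{1-a^4}}=0.68 .
\end{align}
If GR holds for $\rho\le\rho_b/10$, the region $a\ge a_*=10^{1/4}/R$ alone gives $J_0\ge2\int_{a_*}^1(1-a^3)a^{-2}da\ge1.12R-3$. To leave room for the short bounce and the small admixture of matter, we assume only that $m_0\ge1.1$, $\Sigma_0\le1$ and $J_0\ge R$.

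From one cycle to the next $a_j$ grows by $q$, while $\Sigma_j$ and $m_jJ_j$ fall by $q^{-2}$. For $1/4\le k^2\le1/2$ and $j\le7$ we therefore have $g_j\ge\frac12(275q^{-14}-7)>70$. Restoring units,
\be
\frac{\sqrt{\cE_0\cE_8}}{\rho_b}\ge\frac{1.1\,R^2q^{-24}}{32\cdot72\pi^2}\,\frac{\La}{M_p^4}\;70^7>130 .
\ee
The band has width $\frac12\ln2$ in $\ln k$. By the Cauchy-Schwarz inequality, its energy density exceeds $40\rho_b$ at the first or the last of these bounces.

So the assumed background cannot persist for eight cycles, while $60$ e-folds would need about $1350$. The modes responsible have momenta below $10^{-3}M_p$ even at the bounce. Their growth does not rely on trans-Planckian wavelengths.

\section{The Cosmological Puzzles and Outlook}\label{sec:outlook}

Cyclic inflation was meant to remove inhomogeneity and anisotropy through its net growth. That argument is correct for sufficiently long wavelengths. On the way there, however, each mode crosses the triangle (\ref{gamma}), and fresh short modes keep entering it. The resulting growth is far stronger than the dilution.

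We have found that the periodicity in (\ref{template}) is exact, and we have replaced its amplitude and its wiggles by (\ref{max})--(\ref{contrast}). With a Planckian bounce, the linear spectrum is so large that it signals the breakdown of the model. Lowering $\La$ at fixed $\rho_b$ eventually makes this worse, because the exponent is quadratic in $\ln\La$. Lowering both densities together reduces the amplitude but leaves the troughs as deep as before. In neither case is (\ref{template}) the spectrum of the model, although it remains a legitimate template to fit to data.

Our analysis leaves several possibilities open. It does not cover shallow cycles, growth factors much larger than one, or $w\ge1$. The last case is suggestive, since the coefficient in (\ref{G}) vanishes as $w\to1$. Viscosity and entropy perturbations could alter the scalar spectrum, but a viable model would also have to damp gravitons that are outside the Hubble radius near the bounce. We have not studied the nonlinear state that follows the instability.

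\section{Appendix: $\cG$ and $g_j$}

Below, $C$ and $c$ denote positive constants that depend only on $C_0$, $d_0$ and $\beta$, and $\delta$ is a sufficiently small constant of the same kind. The sign $\asymp$ means equality up to such factors. When we work inside cycle $n$ we measure $x$ and $\ta$ in units of $q^n$, so that (i)--(iii) apply and $k$ becomes $K=K_n$. The units of adjacent cycles differ by $q\le2$, which affects only the constants.

\subsection{The Regular Solution}

Consider an interval of length $\asymp r$ on which $r$ varies by a bounded factor. If $|K|r\le C$, condition (i) gives $|u|+r|u'|\asymp\sup|u|$ there for any solution. Let $s$ be the signed distance from a bounce. Put $\chi=\ta\int_\en^s\ta^{-2}$ for $\en\le s\le d_0$, and continue it as a $k=0$ solution to the midpoints of both adjacent cycles. Then $W[\ta,\chi]=1$ and
\be
|\ta|+r|\ta'|\le Cr^{-\beta},\qquad|\chi|+r|\chi'|\le Cr^{1+\beta}.
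\label{basis}
\ee
For $\en\le|s|\le d_0/2$ these follow from (ii) and $(\chi/\ta)'=\ta^{-2}$. The preceding remark carries them across the bounce and to the midpoints.

The functions $\chi$ of neighboring bounces differ by a multiple of $\ta$. This multiple is their Wronskian, which is $O(1)$ at the midpoint, or $O(q^{-n})$ in the original units. Define $\vt=q^nr^{-\beta}$ on cycle $n$. Since $G_0=\ta(x)\chi(y)-\chi(x)\ta(y)$, for $x$ in cycle $m$ and $y$ in cycle $n\ge m$ we get
\be
|G_0(x,y)|\le C(n-m+1)q^{-m}\vt(x)\vt(y).
\label{G0}
\ee
Also $\int\vt^2\le CIq^{3m}$ over cycle $m$, because $\beta>1/2$.

Define the regular solution by iterating
\be
\phi(y)=\ta(y)-k^2\int_0^yG_0(x,y)\phi(x)\,dx .
\ee
Let $t_n=C_1I|K_n|^2$, with $C_1$ a large constant. By (\ref{G0}) and induction, the $j$-th iterate on cycle $n$ is at most $C\vt\,t_n^j\prod_{i=1}^j(1-q^{-2i})^{-2}$. The induction step uses $\sum_{l\ge0}(l+1)q^{-2il}=(1-q^{-2i})^{-2}$. Since $(1-q^{-2i})^{-1}\le1+1/(2iL)$, the product is at most $\binom{j+1/(2L)}{j}^2$. The binomial series then gives, for $t_n<1$,
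\be
|\phi-\ta|\le C\vt\left[(1-\sqrt{t_n})^{-2-1/L}-1\right].
\label{late}
\ee
Thus $\phi$ exists near $x=0$ and extends to all $x$ as a solution of (\ref{mode}). It is entire in $k^2$ and real for real $k$. As $x\to0$ at fixed $\en$ and $\ka$, we have $\phi-\ta=O(x^3)$ and $\phi'-\ta'=O(x^2)$.

In the same limit, the matrix that takes $(u,xu')$ from $x$ to $x/q$ tends to its value at $k=0$. That matrix has determinant $1/q$, and $\ta$ supplies the eigenvalue $\pm1/q$. The other eigenvalue is $\pm1$. Hence $u$ and $xu'$ grow more slowly than any power of $1/x$, for every solution. The limit in (\ref{jost}) therefore exists, and
\be
F(k)=W[f,\phi].
\ee

We use the following standard facts for a potential that is integrable at infinity~\cite{CS}. The solution $f$ is analytic for $\im k>0$ and continuous up to the real axis, except at $k=0$. For $\im k>0$ there is a second solution $\sim e^{-ikx}$. For real $k\ne0$, $f$ and $\bar f$ are independent.

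Since $\phi$ is real for real $k$, it follows that $F\ne0$ there, and that $F(-k)=\overline{F(k)}$. Self-similarity gives $f_{qk}(x)=f_k(qx)$ and $\phi_{qk}(x)=\pm q^{-1}\phi_k(qx)$. So $|F(qk)|=|F(k)|$ in the closed upper half plane. This proves the continuity, positivity and periodicity of $\cP$.

\subsection{Upper Bound}\label{app:upper}

Let $k$ be real, with $1\le k\le C$. At the midpoint of cycle $n$ put $Q_n=(1+K_n)|\phi|+q^n|\phi'|$. For the largest $n$ with $t_n\le1/4$, (\ref{late}) gives $Q_n\le e^{C/L}$. We claim that for $K=K_n\le1/\en$,
\be
Q_n\le C\left(1+K^2Is_*^{1+2\beta}\right)Q_{n-1},
\label{step}
\ee
where $s_*=\min(d_0/2,1/K)$.

The norm $\|u\|=(k^2|u|^2+|u'|^2)^{1/2}$ satisfies
\be
\left|\partial_x\ln\|u\|\right|\le|V|/2k .
\label{norm}
\ee
If $s_*=1/K$, this and (i) show that the region $|s|>s_*$ contributes a bounded factor. If $s_*=d_0/2$ the same is true because the coefficients of (\ref{mode}) are bounded there.

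For $|s|\le s_*$ write $u=A\ta+B\chi$, with $A=W[u,\chi]$ and $B=W[\ta,u]$, and take $r=\en+|s|$. By (\ref{basis}),
\be
U\equiv|A|+r^{1+2\beta}|B|\asymp r^\beta(|u|+r|u'|).
\ee
The equations $A'=K^2\chi u$ and $B'=-K^2\ta u$ give
\be
|A'|\le CK^2rU,\qquad|B'|\le CK^2r^{-2\beta}U .
\label{AB}
\ee
Note that $\int K^2r\,ds\le C$ on this region.

For $s<0$ the weight $r$ decreases, so $U'\le CK^2rU$. Hence $U\le CU_-$, where $U_-=U(-s_*)$. Integrating $B'$ gives $|B(0)|\le CbU_-$, with $b=s_*^{-1-2\beta}+K^2I$.

For $s>0$ use $\tilde U=|B|+C_2K^2r^{-\nu}|A|$. If $C_2$ is large, the negative term from differentiating $r^{-\nu}$ absorbs the $|A|$ term in the bound on $B'$. What remains is $\tilde U'\le CK^2r\tilde U$, so $|B|\le CbU_-$ up to $s_*$. The first inequality in (\ref{AB}) then gives $U(s_*)\le Cs_*^{1+2\beta}bU_-$, which proves (\ref{step}).

Twice the logarithm of the factor in (\ref{step}) is $\gamma(K)+O(1)$, and we need it for $O(\ell/L)$ cycles. The cycles with $K_n>1/\en$ contribute
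\be
\int\frac{|V|}{|k|}\,dx\le\sum_n\frac{C}{\en|K_n|}\le\frac CL
\label{UV}
\ee
to (\ref{norm}). Since $|F|=\lim_{x\to\infty}\|\phi\|$, the sum (\ref{sum}) yields
\be
\ln|F(k)|^2\le\cG+C\ell/L .
\label{upper}
\ee

\subsection{Lower Bound}\label{app:lower}

Take $k=|k|e^{i\pi/4}$ with $1\le|k|\le q$, and let $\mu=\im k$. Put $N(x)=\int_0^x|\phi|^2$ and $\hat N=e^{-2\mu x}N$. Because $e^{ikx}\phi\to iF/2k$,
\be
|F|^2=8\mu|k|^2\lim_{x\to\infty}\hat N(x).
\label{FN}
\ee

We first prove (\ref{gain}), using the flux identity familiar from Weyl's theory~\cite{Teschl}. For any solution, $(\im\bar uu')'=-|k|^2|u|^2$. Fix $y>x_-$ and let $g(x)=G_k(x,y)$, which is also a solution in $x$. At $x_-$ we have
\be
\im\bar\phi\phi'=-|k|^2N,\qquad\im\bar gg'=|k|^2\int_{x_-}^y|g|^2 .
\ee
Now $|\phi(y)|=|W[\phi,g]|\ge|\phi g|\,\im(g'/g-\phi'/\phi)$, evaluated at $x_-$. The right side is a sum of two positive terms, and the inequality of the means gives
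\be
|\phi(y)|^2\ge4|k|^4N(x_-)\int_{x_-}^y|g|^2 .
\ee
Integrating over $y$ proves (\ref{gain}). We need two estimates of $G_k$ to apply it.

{\it Nearly free stretches.} On any interval,
\be
\ln\frac{\hat N(x_+)}{\hat N(x_-)}\ge-C-\frac{C}{|k|}\int_{x_-}^{x_+}|V|\,dx .
\label{free}
\ee
To see this, cut the interval into at most $1+10\int|V|/|k|$ pieces with $\int|V|\le|k|/10$ on each. On a piece of length $\Delta\le3/\mu$, $\hat N$ falls by at most $e^{-6}$, since $N$ increases. On a longer piece the Born series gives
\be
\left|G_k-\frac{\sin k(y-x)}{k}\right|\le(e^{1/10}-1)\frac{e^{\mu(y-x)}}{|k|}.
\ee
So $|G_k|\ge0.3\,e^{\mu(y-x)}/|k|$ when $\mu(y-x)\ge1$. Restricting (\ref{gain}) to $x$ and $y$ within $1/\mu$ of the two ends gives a factor of at least $ce^{2\mu\Delta}$. This proves (\ref{free}).

{\it Long waves inside a cycle.} Work in the units of the cycle, with both points at $d\ge\en$. Let $\hat G(x,y)=\vt(x)\vt(y)\int_x^y\vt^{-2}$. Then $|G_0|\le C\hat G$. This follows from (ii) if both points are within $d_0$ of the same bounce, and from (i) if both have $d\ge d_0/2$. In all other cases $\int_x^y\vt^{-2}\ge c$, and it follows from (\ref{G0}).

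For $x<z<y$, since $\vt^{-2}$ increases with $d$,
\be
\frac{\hat G(x,z)\hat G(z,y)}{\hat G(x,y)}\le\vt(z)^2\min\left(\int_x^z\!\vt^{-2},\int_z^y\!\vt^{-2}\right)\le d(z).
\ee
Iterating $G_K=G_0-K^2\int G_0G_K$ therefore gives
\be
|G_K-G_0|\le C\lambda\,\hat G,\qquad\lambda=|K|^2\int_x^yd(z)\,dz,
\label{compare}
\ee
whenever $\lambda$ is small.

We now follow $N$ through four ranges of $|K_n|$.

(a) Take the largest $n$ with $\sqrt{t_n}\le\delta L$. By (\ref{late}) and (ii), $|\phi|\ge c\vt$ where $\en\le d\le d_0$. Since $q^n\asymp LI^{-1/2}$, we have $\ln N\ge-C\ell/L$ at the end of this cycle.

(b) Let $I^{-1/2}\le|K|\le\delta$. Take $x$ and $y$ at distances between $\en$ and $2\en$ from opposite ends of the cycle. Conditions (ii) and (iii), with (\ref{compare}), give $|G_K|\ge c\en^{-2\beta}$. By (\ref{gain}), the cycle multiplies $N$ by at least $c|K|^4\en^{2-4\beta}=ce^{\gamma(|K|)}$. For the other cycles with $|K|<1$ we use only that $N$ increases. All these cycles lie at $x\le C/L$, so replacing $N$ by $\hat N$ costs a factor $e^{-C/L}$.

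(c) Let $1\le|K|\le\delta/(8\en)$, and put $s_*=\delta/|K|$. Near either end of the cycle take one point with $\en\le d\le2\en$ and one with $s_*/2\le d\le s_*$. By (ii) and (\ref{compare}), $|G_K|\ge c\en^{-\beta}s_*^{1+\beta}$. So each of the two regions $d\le s_*$ multiplies $\hat N$ by at least
\be
c|K|^4\en^{1-2\beta}s_*^{3+2\beta}\asymp(\en|K|)^{-\nu}.
\ee
Between them $\int|V|\le C/s_*$, and (\ref{free}) costs a constant factor. The cycle thus multiplies $\hat N$ by at least $ce^{\gamma(|K|)}$.

(d) For $|K|>\delta/(8\en)$, the estimates (\ref{UV}) and (\ref{free}) show that all the cycles together cost a factor $e^{-C/L}$.

Ranges (b) and (c) contain $O(\ell/L)$ cycles. They omit $O(1/L)$ terms of (\ref{sum}), each of size $O(\ell)$. By (\ref{FN}),
\be
\ln|F(k)|^2\ge\cG-C\ell/L\qquad(\arg k=\pi/4).
\label{lower}
\ee

We return to real $k$ by subharmonicity, a device used by Herman to bound Lyapunov exponents~\cite{Herman}. The function $\ln|F|$ is subharmonic in $\ln k$ and has period $L$. Its average along a ray is therefore a convex function of $\arg k$ on $(0,\pi)$. The average is continuous at the two ends, because $F\ne0$ there, and takes the same value at both. So the average on the real axis is at least the average on $\arg k=\pi/4$. With (\ref{upper}) and (\ref{lower}) this proves (\ref{max}) and (\ref{mean}).

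\subsection{The Troughs}

All solutions are square integrable at $x=0$, and $V\to0$ at infinity. So ${\cal H}=-\partial_x^2+V$ is self-adjoint with the boundary condition $W[\ta,u]\to0$ at the origin~\cite{Teschl}. Its resolvent has the kernel $\phi(x_<)f(x_>)/F$. For real $k$ we have $\im(f/F)=k\phi/|F|^2$. By Stone's formula, the spectral measure of a compactly supported state $\psi$ at positive energy $k^2$ is
\be
\frac2\pi\,\frac{k^2\,|\int\phi\,\psi\,dx|^2}{|F(k)|^2}\,dk .
\label{stone}
\ee

Let $\psi$ be $e^{ik_0x}$ times a fixed smooth bump in the middle half of cycle $0$, with unit $L^2$ norm. By (i), the $L^2$ norm of $({\cal H}-k_0^2)\psi$ is at most $C(1+k_0)$. Choose a constant $k_0\ge2$ for which this is below $k_0^2/4$. By Chebyshev's inequality, the range $|k^2-k_0^2|\le k_0^2/2$ carries at least $3/4$ of the measure (\ref{stone}). Hence $|F|\le CQ_0$ for some $k$ in this range.

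To bound $Q_0$ we use (\ref{step}) only for $K_n\le2k_0$. Apart from $O(1/L)$ cycles, this involves only the part $K\le1$ of the triangle (\ref{gamma}), whose area is $\nu^2\ell^2/2$. Therefore
\be
\min_k\ln|F|^2\le\frac{\nu^2\ell^2}{2L}+\frac{C\ell}{L}.
\ee
Subtracting this from (\ref{max}) proves (\ref{contrast}).

\subsection{Growth in an Arbitrary State}\label{app:state}

Let $h$ be a real Fourier component of one polarization, normalized so that its momentum is $\Pi=a^2dh/d\eta$. In terms of $d\sigma=a^2d\eta$,
\be
\partial_\sigma\Pi=-k^2h,\qquad\partial_\sigma^2\Pi+k^2a^{-4}\Pi=0 .
\label{string}
\ee
In cycle $j$, let $v$ be the solution that starts at $\sigma=0$ with value $0$ and slope $1$. While $v\ge0$ it is concave, so $v\le\sigma$. The integral form of (\ref{string}) then gives $v\ge\sigma(1-k^2\Sigma_j)\ge\sigma/2$. Thus $v$ stays positive, and its final value $S_j$ lies between $m_j/2$ and $m_j$.

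The solution $e_+=v/S_j$ rises from $0$ to $1$ across the cycle, and $e_+\ge\xi$ by concavity. Likewise there is a solution $e_-\ge1-\xi$ with end values $1$ and $0$. Its final slope is $-1/S_j$, by constancy of the Wronskian. Multiplying (\ref{string}) by $1-\xi$ or by $\xi$ and integrating, we find
\begin{align}
\partial_\sigma e_-|_{\xi=0}&\ge-\frac1{m_j}+k^2\int_j(1-\xi)^2\frac{d\eta}{a^2},\nonumber\\
\partial_\sigma e_+|_{\xi=1}&\le\frac1{m_j}-k^2\int_j\xi^2\frac{d\eta}{a^2}.
\end{align}
Any solution equals $\Pi_je_-+\Pi_{j+1}e_+$ in cycle $j$, where $\Pi_j$ is its value at bounce $j$. Continuity of the slope at that bounce gives
\be
\frac{\Pi_{j+1}}{S_j}+\frac{\Pi_{j-1}}{S_{j-1}}=-D_j\Pi_j,
\ee
with $D_j\ge k^2J_j-1/m_j-1/m_{j-1}$. If $|\Pi_j|\ge|\Pi_{j-1}|$, it follows that
\be
|\Pi_{j+1}|\ge\frac{m_j}{2}\left(k^2J_j-\frac1{m_j}-\frac3{m_{j-1}}\right)|\Pi_j|\ge g_j|\Pi_j| .
\ee
Since $g_j\ge1$, the inequality can be iterated.

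Apply this to the commutator $[\hat\Pi(\eta_0),\hat\Pi(\eta)]$. It is a c-number solution of (\ref{string}) that vanishes at bounce $0$, with a slope of modulus $k^2$. Hence
\be
\left|[\hat\Pi_0,\hat\Pi_n]\right|\ge\frac{k^2m_0}{2}\prod_{j=1}^{n-1}g_j .
\ee
In any state, $\langle\hat\Pi_0^2\rangle\langle\hat\Pi_n^2\rangle\ge\frac14|[\hat\Pi_0,\hat\Pi_n]|^2$. The two polarizations give $\cE_j=k^3\langle\hat\Pi_j^2\rangle/(2\pi^2a_j^6)$, where the expectation value is averaged over the modes with wave number $k$. The Cauchy-Schwarz inequality preserves the bound under this average, and (\ref{anystate}) follows.

\end{document}
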